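\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trim}{trim}

\begin{document}

\title{Rounding Cardinalities in Knapsack Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mastrolilli and Hutter gave two linear-time approximation schemes for the
knapsack problem with a bound on the number of selected items: a Polynomial
Time Approximation Scheme (PTAS) in linear space, and a Fully Polynomial
Time Approximation Scheme (FPTAS). We derive both theorems from one
recurrence, in which the number of selected items is rounded along with the
profit. The proof needs no linear programming and no separate treatment of
large and small items. Its only outside tool is linear-time selection. It
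also lowers the dependence of the linear-space scheme on the accuracy from
$(1/\eps)^{O(1/\eps)}$ to $(1/\eps)^{O(\log(1/\eps))}$.
\end{abstract}

\section{Introduction}

An instance of the \textit{$k$-item Knapsack Problem} (kKP) consists of items
$N=\{1,\ldots,n\}$ with profits $p_j>0$ and weights $w_j>0$, a capacity $c$,
and an integer $1\le k\le n$. Writing $p(S)$ and $w(S)$ for the total profit
and weight of $S\subseteq N$, the task is to
\[
\text{maximize } p(S)\qquad\text{subject to}\qquad w(S)\le c,\quad |S|\le k .
\]
The ordinary \textit{Knapsack Problem} (KP) is the case $k=n$. A set that
meets both constraints is \textit{feasible}. We may suppose that each single
item is feasible. Let $OPT$ be the optimal value and $p_{\max}=\max_j p_j$.
An \textit{approximation scheme} takes an instance and $\eps\in(0,1)$, and
returns a feasible set of profit at least $(1-\eps)OPT$. It is a PTAS if its
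running time is polynomial for each fixed $\eps$, and an FPTAS if that time
is also polynomial in $1/\eps$.

We charge unit cost for arithmetic, including the floor and logarithm that
locate a number in a geometric sequence, as is implicit in the linear-time
rounding of \cite{MH}. Space is the count of stored numbers. The constants
in $O(\cdot)$ never depend on $n$, $k$ or $\eps$.

\paragraph{Known Results}
Three lines of work on kKP are relevant here.

\begin{enumerate}
\item \textit{Constant-factor approximation}. Caprara, Kellerer, Pferschy and
Pisinger \cite{CKPP} obtain half of the optimum from the linear programming
(LP) relaxation, which the method of Megiddo and Tamir \cite{MT} solves in
linear time. Both schemes of \cite{MH} call this algorithm repeatedly.

\item \textit{Schemes in linear space}. The PTAS of \cite{CKPP} takes
$O(n^{\lceil1/\eps\rceil-1})$ time. Mastrolilli and Hutter
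\cite[Theorem~5]{MH} reduced this to $O(n+k(1/\eps)^{O(1/\eps)})$. They
shrink the instance by a hybrid of arithmetic and geometric rounding, guess
the most profitable items, and complete each guess by the LP.

\item \textit{Fully polynomial schemes}. Following Ibarra and Kim \cite{IK}
and Lawler \cite{Lawler}, one may treat large and small profits by different
methods. With a dynamic program for the former and the LP for the latter,
Mastrolilli and Hutter \cite[Theorem~9]{MH} obtained
$O(n+k/\eps^4+1/\eps^5)$ time and $O(n+1/\eps^4)$ space. Their later journal
version has refined bounds in terms of $z=\min\{k,1/\eps\}$. Li and Lee
\cite{LL} reach time $n+z^2/\eps^2$ up to logarithmic factors, using a fast
two-dimensional convolution for large items and continuous relaxations for
small ones.
\end{enumerate}

\paragraph{New Results}
We give a short common proof of Theorems 5 and 9 of \cite{MH}. It starts from
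the fact that the bound $k$ need not be enforced exactly. From a set of at
most $(1+\eps)k$ items we can keep the $k$ most profitable, and lose a factor
of at most $1+\eps$. Cardinalities may therefore be rounded geometrically,
and only weights must be exact. Sets with many items are then as easy to
record as sets with few, so the LP becomes unnecessary. What remains is one
recurrence on a binary tree. Recomputing its values on demand gives a PTAS
with $O(n)$ space and $O(n+k(1/\eps)^{O(\log(1/\eps))})$ time. Storing them
gives an FPTAS within the bounds of \cite[Theorem~9]{MH}. We do not claim to
improve the running time of \cite{LL}, and we do not treat the variant that
asks for exactly $k$ items.

The individual devices are known. Geometric profit classes, of which only the
lightest items are kept, appear in \cite{Lawler,MH}, and filling a knapsack
by repeated median finding appears in \cite{Lawler,BZ}. Approximate lists
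for KP are merged along a balanced tree by Peters and Rudolph \cite{PR} and
by Chan \cite{Chan}, whose merging lemma is the closest precedent for our
recurrence. Keeping one solution per cell of a geometric grid is the usual
construction of approximate Pareto sets \cite{PY,EKP}; see \cite{HBRTV} for
the version with one exact objective. Saving space by recomputation is the
idea of Savitch \cite{Savitch}. Our contribution is to show that, once
cardinalities are rounded, these devices suffice for both theorems.

The only result we use without proof is linear-time selection \cite{BFPRT}:
the $r$ smallest of $s$ keys can be moved to the front of an array in $O(s)$
time and space.

\section{Rounding techniques for kKP}

We first restrict the choices within each group of items of similar profit,
and then define a rounding of whole sets. Let $0<\eps\le1/2$ and put
$\Lambda=\ln(2k/\eps^2)>2$. Since $\Lambda=\ln(2k)+2\ln(1/\eps)$, we have
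\begin{equation}
\Lambda^{10}=O(k+1/\eps).  \label{eq:log}
\end{equation}

\subsection{Profit classes}

For $i\ge0$ let $a_i=(1-\eps)^ip_{\max}$, and define the \textit{class}
$Z_i=\{j:a_{i+1}<p_j\le a_i\}$. We form, in order of $i$, the nonempty classes
with $a_i\ge\eps p_{\max}/k$. Their indices are at most $\Lambda/\eps$. If
$n\ge\Lambda/\eps$, bucket sort does this in $O(n)$ time and space. Otherwise
insertion sort does it in $O(n)$ space and $O(\Lambda^2/\eps^2)=O(k/\eps^3)$
time.

Let $Z_i[r]$ consist of the $r$ lightest items of $Z_i$, with ties broken by
item number, and let $n_i\ge1$ be the largest $r\le|Z_i|$ for which $Z_i[r]$
is feasible. Binary search finds $Z_i[n_i]$ in $O(|Z_i|)$ time. Indeed, split
the undecided items at their median weight. If the lighter half can feasibly
join the items accepted so far, accept it; otherwise reject the heavier half.
Repeat until one item is undecided, and test that item directly.

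Let $P$ be the largest of $p_{\max}$ and the numbers $p(Z_i[n_i])$, so that
$P\le OPT\le kp_{\max}$. We \textit{retain} the nonempty classes with
$a_i\ge\eps P/k$. They include $Z_0$, and every item outside them has profit
less than $\eps\,OPT/k$. Let $N'$ be the union of the sets $Z_i[n_i]$ over the
retained classes. As $n_ia_i/2\le n_ia_{i+1}\le P$, summing a geometric series
from the last retained class backwards gives
\begin{equation}
|N'|\le\sum_{i\text{ retained}}\frac{2P}{a_i}
\le\frac{2k}{\eps}\sum_{t\ge0}(1-\eps)^t=\frac{2k}{\eps^2}=e^{\Lambda}.
\label{eq:size}
\end{equation}
All profits in $N'$ exceed $\eps p_{\max}/(2k)$, and so they lie in
$[e^{-\Lambda}p_{\max},\,p_{\max}]$.

\subsection{Rounding within a class}

For a retained class $Z_i$, consider the strictly decreasing sequence
\[
r_0=n_i,\qquad r_{t+1}=\lceil(1-\eps)(r_t-1)\rceil ,
\]
ending with the term $0$. Let $\mathcal C_i$ be the family of the sets
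$Z_i[r_t]$. From $r_{t+1}-1\le(1-\eps)(r_t-1)$ we see that every term
$r_t\ge2$ satisfies $r_t\le2(r_t-1)\le2(1-\eps)^tn_i$. Hence the sequence has
$O(\Lambda/\eps)$ terms, and their sum is $O(n_i/\eps)$.

We obtain each set of $\mathcal C_i$ from its predecessor by selection, and
record its cardinality, profit and weight. By (\ref{eq:size}) this takes
$O(k/\eps^3)$ time over all classes. The sets of $\mathcal C_i$ are initial
segments of a single array, so they and their records occupy $O(n_i)$ space.

\begin{lemma}\label{lem:classes}
The families $\mathcal C_i$ can be computed in $O(n+k/\eps^3)$ time and $O(n)$
space. Some feasible set $S$ with $p(S)\ge(1-\eps)^3OPT$ is a union of one
member from each family.
\end{lemma}

\begin{proof}
The time and space were counted above. Take an optimal solution and delete
its items outside the retained classes. At most $k$ items are deleted, so the
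remaining set $S^*$ has profit at least $(1-\eps)OPT$.

Fix a retained class and let $s=|S^*\cap Z_i|$. The set $Z_i[s]$ is feasible,
so $s\le n_i$. Let $r$ be the largest term of the sequence with $r\le s$.
Either $r=s$, or the preceding term is at least $s+1$. In both cases
$r\ge(1-\eps)s$. Replacing $S^*\cap Z_i$ by $Z_i[r]$ increases neither weight
nor cardinality, and
\[
p(Z_i[r])\ge ra_{i+1}\ge(1-\eps)^2sa_i\ge(1-\eps)^2p(S^*\cap Z_i).
\]
Doing this in every retained class gives $S$.
\end{proof}

\subsection{Rounding sets of items}

Let $m$ be the number of retained classes, and put
\[
h=1+\lceil\log_2m\rceil,\qquad\delta=\eps/h,\qquad
M=1+\lfloor\Lambda/\delta\rfloor .
\]
Since $m\le1+\lfloor\Lambda/\eps\rfloor$, we have
\begin{equation}
m\le M,\qquad h=O(\Lambda),\qquad M=O(\Lambda^2/\eps).  \label{eq:par}
\end{equation}
The \textit{type} of a nonempty set $A\subseteq N'$ records its cardinality
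and its average profit, both rounded geometrically. It is the pair
\[
\left(\Big\lfloor\frac1\delta\ln|A|\Big\rfloor,\;
\Big\lfloor\frac1\delta\ln\frac{p_{\max}}{p(A)/|A|}\Big\rfloor\right).
\]
By (\ref{eq:size}) and the range of the profits in $N'$, both coordinates lie
in $\{0,\ldots,M-1\}$. The empty set has a type of its own, which makes
$M^2+1$ types in all.

For a list $\mathcal F$ of subsets of $N'$, let $\trim(\mathcal F)$ keep the
lightest member of each type that occurs (the first one, in case of a tie).
Two nonempty sets of equal type differ by a factor of at most $e^\delta$ in
cardinality and in average profit, hence by at most $e^{2\delta}$ in profit.
This proves the next lemma.

\begin{lemma}\label{lem:trim}
For each $A\in\mathcal F$ there is $T\in\trim(\mathcal F)$ with
$w(T)\le w(A)$, $|T|\le e^{\delta}|A|$ and $p(T)\ge e^{-2\delta}p(A)$.
\end{lemma}

\section{A linear-space PTAS for kKP}

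Place the retained classes, from left to right in order of index, at the
leaves of a balanced binary tree with $2m-1$ nodes and $h$ levels. To each
node $v$ we attach the list
\begin{equation}
\mathcal L_v=
\begin{cases}
\trim(\mathcal C_i)&\text{if $v$ is the leaf of $Z_i$,}\\
\trim\{A\cup B:A\in\mathcal L_u,\ B\in\mathcal L_{u'}\}
&\text{if $v$ has children $u,u'$.}
\end{cases}
\label{eq:rec}
\end{equation}
To settle ties, candidates are ordered by size at a leaf, and by the pair of
types of $A$ and $B$ elsewhere. The unions are disjoint, so cardinalities,
profits and weights simply add. The scheme is as follows.

\begin{enumerate}
\item[(S-1)] Compute the families $\mathcal C_i$.

\item[(S-2)] Among the sets $T$ in the list of the root with $w(T)\le c$, find
one that maximizes $f(T)=p(T)\cdot k/\max\{k,|T|\}$.

\item[(S-3)] Output the $\min\{k,|T|\}$ most profitable items of $T$.
\end{enumerate}

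\subsection{Analysis of the Algorithm}

We check the accuracy first, and then carry out (S-2) without storing the
lists.

\begin{lemma}\label{lem:correct}
The output is feasible and has profit at least $(1-6\eps)OPT$.
\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{lem:classes}, and let $S_v$ be its part in the
classes of the subtree of $v$. We claim that if this subtree has at most $t$
levels, then some $T_v\in\mathcal L_v$ satisfies
\[
w(T_v)\le w(S_v),\qquad|T_v|\le e^{t\delta}|S_v|,\qquad
p(T_v)\ge e^{-2t\delta}p(S_v).
\]
At a leaf, apply Lemma \ref{lem:trim} to $S_v\in\mathcal C_i$. At a node with
children $u,u'$, induction and addition show that $T_u\cup T_{u'}$ satisfies
the three inequalities with $t-1$ in place of $t$. Lemma \ref{lem:trim},
applied to this union, proves the claim.

As $h\delta=\eps$, the list of the root contains a set $T'$ with $w(T')\le c$,
$|T'|\le e^{\eps}k$ and $p(T')\ge e^{-2\eps}p(S)$. The set $T$ chosen in (S-2)
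therefore has
\[
f(T)\ge f(T')\ge e^{-3\eps}p(S)\ge(1-\eps)^6OPT\ge(1-6\eps)OPT .
\]
The output has at most $k$ items and weight at most $c$. Its average profit
is at least that of $T$, so its profit is at least $f(T)$.
\end{proof}

Define a procedure $\textsc{Find}(v,\tau)$ that decides whether
$\mathcal L_v$ has a member of type $\tau$. If so, it returns the cardinality,
profit and weight of that member, together with its \textit{origin}: the
member of $\mathcal C_i$ (given by its size), or the pair of types, from which
it arose in (\ref{eq:rec}). At a leaf, the procedure scans the $O(M)$ records
of $\mathcal C_i$. At a node with children $u,u'$, it runs through all pairs
of types $(\sigma,\sigma')$, calls $\textsc{Find}(u,\sigma)$ and
$\textsc{Find}(u',\sigma')$, adds the results if both exist, and remembers the
first lightest sum of type $\tau$.

Each level of the recursion holds $O(1)$ numbers and makes at most
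$2(M^2+1)^2$ calls. One call thus takes $O(h)$ space and $M^{O(h)}$ time. For
(S-2), we call the procedure at the root for every type, which identifies the
type of $T$. We then follow the origins down the tree, with one more call per
node, and collect the items of $T$ at the leaves. Step (S-3) is one
selection. Since $h\le m\le n$, the total space is $O(n)$.

By (\ref{eq:par}), $h=O(\log M)$ and
$\log M=O(\log(1/\eps)+\log\log(4k))$. The $M^2+2m$ calls together therefore
take time
\[
2^{O(\log^2M)}\le2^{O((\log\log(4k))^2)}\cdot2^{O(\log^2(1/\eps))}
=O(k)\cdot(1/\eps)^{O(\log(1/\eps))}.
\]
Everything else takes $O(n+k/\eps^3)$ time. Running the scheme with $\eps/6$
in place of $\eps$, we obtain the first theorem.

\begin{theorem}
The $k$-item knapsack problem has a PTAS that uses $O(n)$ space and
$O(n+k\cdot(1/\eps)^{O(\log(1/\eps))})$ time. In particular, its time is
$O(n+k\cdot(1/\eps)^{O(1/\eps)})$.
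\end{theorem}

\section{An FPTAS for kKP}

We keep steps (S-1)--(S-3), so Lemma \ref{lem:correct} still applies, but we
now store the lists. A single list has at most $M^2+1$ members. Because the
leaves are ordered by profit, an entire level of the tree is not much larger.

\begin{lemma}\label{lem:level}
The lists of the nodes at any one depth have at most $3M^2$ members in total.
\end{lemma}

\begin{proof}
Let $J_v\subseteq\{0,\ldots,M-1\}$ be the set of second coordinates of the
types of the nonempty members of $\mathcal L_v$. Then
$|\mathcal L_v|\le M|J_v|+1$. If $u$ lies to the left of $v$ at the same
depth, every item under $u$ is more profitable than every item under $v$. The
same is true of averages, so $\max J_u\le\min J_v$. Summing over the at most
$m\le M$ nodes of that depth gives $\sum_v(|J_v|-1)\le M-1$. Hence
$\sum_v|J_v|\le2M$ and $\sum_v|\mathcal L_v|\le2M^2+M$.
\end{proof}

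We evaluate (\ref{eq:rec}) from the leaves upwards. Each member of a list is
stored as its cardinality, profit and weight, with pointers to the one or two
records from which it arose. These pointers yield the items of $T$ in $O(n)$
time. Trimming uses one work table with a cell for each type. It costs $O(1)$
per candidate, plus $O(M^2)$ per node to clear and read the table, and the
latter amounts to $O(M^3)$ over the whole tree.

The leaves have $O(n)$ candidates in total. By Lemma \ref{lem:level}, the
inner nodes at any one depth have at most $(3M^2)^2$. Steps (S-2) and (S-3)
thus take $O(n+hM^4)$ time and $O(n+hM^2)$ space. Finally, (\ref{eq:par}),
(\ref{eq:log}) and $k\le n$ give
\begin{align*}
hM^4&=O(\Lambda^9/\eps^4)=O(k/\eps^4+1/\eps^5),\\
hM^2&=O(\Lambda^5/\eps^2)=O(\Lambda^{10}+1/\eps^4)=O(n+1/\eps^4).
\end{align*}
Adding the cost of (S-1) and again replacing $\eps$ by $\eps/6$, we obtain the
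second theorem.

\begin{theorem}
With $\Lambda=\ln(2k/\eps^2)$, the $k$-item knapsack problem has an FPTAS that
uses $O(n+k/\eps^3+\Lambda^9/\eps^4)$ time and $O(n+\Lambda^5/\eps^2)$ space.
In particular, its time is $O(n+k/\eps^4+1/\eps^5)$ and its space is
$O(n+1/\eps^4)$.
\end{theorem}

\end{document}
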